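\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Reflection Positivity by a Minimum Principle]{Reflection Positivity for Majoranas\\ by a Minimum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jaffe and Pedrocchi on reflection positivity for interacting Majoranas. We do not expand or approximate the Gibbs factor. Instead we minimize over the observable and the inverse temperature together, and rule out a negative minimum by computing one derivative. The same computation gives the reflection bounds.
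\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove the main theorem of Jaffe and Pedrocchi \cite{JP} on Gibbs traces for lattice Majoranas. In \S\ref{sect:Hamiltonians} we recall their hypotheses on the Hamiltonian $H=H_-+H_0+H_+$, which we keep unchanged. The result is Theorem~\ref{thm:main} of \S\ref{sect:Main},
\begin{equation}
0\leqslant\Tr(A\,\vartheta(A)\,e^{-H})\,,
\end{equation}
where $\vartheta$ is the reflection and $A$ is any even polynomial in the Majoranas on one side of the reflection plane. We obtain the associated reflection bounds in \S\ref{sect:Bounds}. No result from the literature is used in the proofs.

The proof in \cite{JP} expands a Lie product approximation to $e^{-H}$ and counts the signs in each term. The simplest proof known to us is the cone argument of Jaffe and Janssens \cite{JJ1,JJ2}, of which Jaffe and Liu give other versions \cite{JL1,JL2}. It has three steps. First, the products $X\vartheta(X)$, taken with a phase $\pm i$ when $X$ is odd, are closed under multiplication and have non-negative trace. Second, one passes to the closed convex cone that they generate, and shows by summing the power series that this cone is closed under exponentiation. Third, since $-H$ need not lie in the cone, one applies the second step to the auxiliary Hamiltonian $H-\varepsilon H_-H_+-\varepsilon^{-1}$, removes the divergent constant, and lets $\varepsilon\to0$.

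We keep the first step, and replace the second and third by the single inequality \eqref{eq:Derivative}. If positivity fails, consider the worst violation, over all observables in the unit ball and all inverse temperatures up to~$1$. Lower the inverse temperature by $s$, and at the same time multiply the observable by $e^{-sH_-}$. To first order in $s$, the terms $H_\pm$ cancel exactly, and each term of $H_0$ only moves the observable to another point of the ball. With a suitable exponential weight, this produces a worse violation, which is absurd. The argument needs no cone, no series or product formula, and no limit of auxiliary Hamiltonians.

Reflection positivity goes back to Osterwalder and Schrader \cite{OS}. The quantum lattice methods behind \cite{JP} are those of Dyson, Lieb, and Simon \cite{DLS}, of Fr\"ohlich, Israel, Lieb, and Simon \cite{FILS}, and of Lieb \cite{Lieb}. More recent accounts for spin systems also expand the Gibbs factor, by the Duhamel series \cite{BU} or by the Lie--Trotter formula for completely positive maps \cite{LZ}.

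The algebra in \S\ref{sect:Monomials}--\S\ref{sect:RP} is not new. Proposition~\ref{prop:monomials} is a standard fact, also found in \cite{JP}. The phase in \eqref{eq:R} is the twisted product of Jaffe and Janssens, which has antecedents in the work of Osterwalder and Seiler \cite{OSe}. Proposition~\ref{prop:R} and the extension of the theorem to odd observables are in \cite{JJ1,JJ2}. Bachmann, Goller, and Porta use the same algebra for complex fermions \cite[\S S1]{BGP}. Our contribution is the argument in \S\ref{sect:Main}, which we have not found in the literature on reflection positivity. It is modeled on the weak maximum principle for parabolic equations \cite{PW}, and is related to the first-order criterion of Schneider and Vidyasagar for a matrix semigroup to preserve a cone \cite{SV}.

\section{Definitions and Basic Properties}

Let $\Lambda=\Lambda_-\cup\Lambda_+$ be the disjoint union of two sets of $N$ points each, and let $\vartheta$ be an involution of $\Lambda$ that exchanges $\Lambda_-$ and $\Lambda_+$. This covers the reflection of a lattice in a plane that meets no site, with any fixed number of Majoranas per site. The Majoranas $c_j$ act on a Hilbert space $\mathcal H$ of dimension $2^N$, and obey
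\begin{equation}
c_j^*=c_j\,,\qquad c_jc_k+c_kc_j=2\delta_{jk}\,,\qquad\text{for } j,k\in\Lambda\,.
\end{equation}
We write $\norm{\,\cdot\,}$ for the operator norm.

Denote by $\A_\pm$ the unital algebra generated by the $c_j$ with $j\in\Lambda_\pm$. An element has \emph{parity} $0$ if it is a linear combination of monomials of even degree, and parity $1$ if it is a linear combination of monomials of odd degree. In either case we call it \emph{homogeneous}. The elements of parity $0$ form the subalgebra $\A_\pm^\even$. Homogeneous elements on opposite sides, with parities $p$ and $q$, satisfy
\begin{equation}\label{eq:Exchange}
ZY=(-1)^{pq}\,YZ\,,\qquad\text{for } Y\in\A_-\,,\ Z\in\A_+\,.
\end{equation}

As in \cite{JP}, the reflection acts on $\mathcal H$ by an anti-unitary $\vartheta$ with $\vartheta c_j\vartheta^{-1}=c_{\vartheta j}$. The map $\vartheta(Y)=\vartheta Y\vartheta^{-1}$ is an anti-linear $*$-automorphism of the algebra of all the Majoranas. It is an involution, it preserves parity, and it exchanges $\A_-$ and $\A_+$. Since an anti-unitary maps orthonormal bases to orthonormal bases and conjugates inner products,
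\begin{equation}\label{eq:ReflectedTrace}
\Tr(\vartheta(Y))=\overline{\Tr(Y)}\,.
\end{equation}

\section{Hamiltonians}\label{sect:Hamiltonians}

For $\I\subset\Lambda_-$, let $C_\I$ be the product of the $c_j$ with $j\in\I$ in some fixed order, with $C_\varnothing=I$. It is unitary, and has parity $\sigma(\I)=\abs{\I}\bmod 2$. The Hamiltonians of \cite{JP} are
\begin{equation}\label{eq:H}
H=H_-+H_0+H_+\,,\qquad
H_0=\sum_{\I}J_\I\,i^{\sigma(\I)}\,C_\I\,\vartheta(C_\I)\,,
\end{equation}
with $H_\pm=H_\pm^*\in\A_\pm^\even$ and real couplings $J_\I$.

\smallskip
\noindent\textbf{Assumptions on the Couplings:} Throughout the paper,
\begin{equation}\label{eq:Couplings}
\begin{array}{l}
\text{the $J_\I$ with $\sigma(\I)=0$ are all $\leqslant0$,}\\[2pt]
\text{the $J_\I$ with $\sigma(\I)=1$ are either all $\leqslant0$ or all $\geqslant0$.}
\end{array}
\end{equation}
Put $\zeta=i$ if the first alternative holds for the odd couplings, and $\zeta=-i$ otherwise. Then
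\begin{equation}\label{eq:H0}
H_0=-\sum_\I\abs{J_\I}\,\zeta^{\sigma(\I)}\,C_\I\,\vartheta(C_\I)\,.
\end{equation}

\section{Monomials}\label{sect:Monomials}

We need the trace of even monomials only.

\begin{prop}\label{prop:monomials}
A product of $2r>0$ distinct Majoranas has trace zero.
\end{prop}

\begin{proof}
Moving the first factor to the end changes the sign of the product, but does not change its trace.
\end{proof}

\section{Reflection Positivity}\label{sect:RP}

For $X\in\A_-$ of parity $p$, define
\begin{equation}\label{eq:R}
R(X)=\zeta^{p}\,X\,\vartheta(X)\,.
\end{equation}
In this notation, \eqref{eq:H0} reads $H_0=-\sum_\I\abs{J_\I}R(C_\I)$.

\begin{prop}[\bf Reflection Positivity I]\label{prop:R}
For homogeneous $X,Y\in\A_-$,
\[
\mathrm{(a)}\ \ R(X)R(Y)=R(XY)\,,\qquad
\mathrm{(b)}\ \ \vartheta(R(X))=R(X)\,,\qquad
\mathrm{(c)}\ \ 0\leqslant\Tr R(X)\,.
\]
\end{prop}

\begin{proof}
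(a) By \eqref{eq:Exchange}, moving $\vartheta(X)$ past $Y$ costs a sign only if $X$ and $Y$ are both odd. In that case $XY$ is even, and the sign cancels $\zeta^2=-1$.

(b) By \eqref{eq:Exchange}, $\vartheta(R(X))=\bar\zeta^{\,p}\,\vartheta(X)X=(-\bar\zeta)^p\,X\vartheta(X)$, and $-\bar\zeta=\zeta$.

(c) Write $X=\sum_\I x_\I C_\I$, summed over the $\I$ with $\sigma(\I)=p$. Each $C_\I\,\vartheta(C_{\I'})$ occurring in $R(X)$ is a product of an even number of distinct Majoranas, so it is traceless unless $\I=\I'=\varnothing$. Thus $\Tr R(X)$ equals $2^N\abs{x_\varnothing}^2$ if $p=0$, and vanishes if $p=1$.
\end{proof}

\section{The Main Result}\label{sect:Main}

\begin{thm}[\bf Reflection Positivity II]\label{thm:main}
Let $H$ be given by \eqref{eq:H}--\eqref{eq:Couplings}, with $H_+=\vartheta(H_-)$. Then
\begin{equation}\label{eq:Main}
0\leqslant\Tr(A\,\vartheta(A)\,e^{-H})\,,\qquad\text{for all } A\in\A_\pm^\even\,.
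\end{equation}
More generally, $0\leqslant\Tr(R(X)\,e^{-H})$ for every homogeneous $X\in\A_-$.
\end{thm}

\noindent\textbf{Remark:} The inequality \eqref{eq:Main} is \cite[Theorem 3]{JP}. It is shown there to fail for odd $A$: with $N=1$ and $H=-i\,c_1\vartheta(c_1)$, one has $\Tr(c_1\vartheta(c_1)\,e^{-H})=-2i\sinh1$. The factor $\zeta=i$ in $R(c_1)$ turns this into $2\sinh1$, in agreement with the last statement of the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove the last statement, because $A\,\vartheta(A)$ equals $R(A)$ for $A\in\A_-^\even$ and $R(\vartheta(A))$ for $A\in\A_+^\even$. Adding the same real constant to $H_-$ and $H_+$ multiplies the trace by a positive number, so we may assume $H_-\geqslant0$.

Fix $\kappa>\sum_\I\abs{J_\I}$, and consider the continuous function
\[
F(t,X)=\Tr\bigl(R(X)\,e^{-t(H+\kappa)}\bigr)
\]
on the compact set
\[
K=[0,1]\times\{X\in\A_-\ \text{homogeneous}:\ \norm{X}\leqslant1\}\,.
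\]
It is real by \eqref{eq:ReflectedTrace}, since $\vartheta$ fixes $R(X)$ and $H$ by Proposition~\ref{prop:R}(b). We show that $F\geqslant0$ on $K$. The theorem then follows by taking $t=1$ and rescaling $X$.

Suppose that $F$ has a negative minimum $-m$, attained at $(t,X)$. By Proposition~\ref{prop:R}(c), $t>0$. Since $e^{-sH_-}$ is an even contraction, the path $(t-s,\,Xe^{-sH_-})$ stays in $K$ for $0\leqslant s\leqslant t$. By Proposition~\ref{prop:R}(a), the value of $F$ along this path is
\[
f(s)=\Tr\bigl(R(X)\,e^{-sH_-}e^{-sH_+}\,e^{-(t-s)(H+\kappa)}\bigr)\,,
\]
and $f$ is smallest at $s=0$. The points $(t,XC_\I)$ also lie in $K$, so $F(t,XC_\I)\geqslant-m$. Using $H-H_--H_+=-\sum_\I\abs{J_\I}R(C_\I)$ and Proposition~\ref{prop:R}(a) once more, we find
\begin{equation}\label{eq:Derivative}
0\leqslant f'(0)
=\kappa\,F(t,X)-\sum_\I\abs{J_\I}\,F(t,XC_\I)
\leqslant-m\Bigl(\kappa-\sum_\I\abs{J_\I}\Bigr)<0\,.
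\end{equation}
This is a contradiction.
\end{proof}

\section{Reflection Bounds}\label{sect:Bounds}

The proof of the theorem is complete. We now show that the same derivative gives the reflection bounds of \cite{JP}, in which $H_+$ need not be the reflection of $H_-$. Set $h_1=H_-$ and $h_2=\vartheta(H_+)$, and define
\begin{equation}
H_{ab}=h_a+H_0+\vartheta(h_b)\,,\qquad\text{for } a,b\in\{1,2\}\,.
\end{equation}
Thus $H_{12}=H$, while $H_{11}$ and $H_{22}$ are reflection symmetric.

\begin{prop}[\bf RP-Bounds]
Let $H$ be given by \eqref{eq:H}--\eqref{eq:Couplings}. For $A,B\in\A_-^\even$,
\begin{equation}\label{eq:Bound}
\abs{\Tr(A\,\vartheta(B)\,e^{-H})}^2
\leqslant\Tr(A\,\vartheta(A)\,e^{-H_{11}})\ \Tr(B\,\vartheta(B)\,e^{-H_{22}})\,.
\end{equation}
For $A,B\in\A_+^\even$, the same bound holds with $H_{11}$ and $H_{22}$ interchanged.
\end{prop}

\begin{proof}
Adding the same real constant to $h_1$ and $h_2$ multiplies both sides by the same positive number, so assume $h_1,h_2\geqslant0$. Take $\kappa$ as before. For $0\leqslant t\leqslant1$, and for $X_1,X_2$ in the unit ball of $\A_-$ with a common parity $p$, put
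\[
G(t,X_1,X_2)=\sum_{a,b=1}^2\Tr\bigl(\zeta^pX_a\,\vartheta(X_b)\,e^{-t(H_{ab}+\kappa)}\bigr)\,.
\]
The calculation in Proposition~\ref{prop:R}(b) shows that $\vartheta$ maps the operator in the $(a,b)$ term to the one in the $(b,a)$ term, so $G$ is real. Moreover $G(0,X_1,X_2)=\Tr R(X_1+X_2)\geqslant0$. Hence a negative minimum $-m$ could only occur at a point $(t,X_1,X_2)$ with $t>0$.

The path $(t-s,\,X_1e^{-sh_1},\,X_2e^{-sh_2})$ from such a point stays in the domain of $G$ for $0\leqslant s\leqslant t$. The sign rule in Proposition~\ref{prop:R}(a) involves only parities, so it applies equally to $\zeta^pX_a\vartheta(X_b)\,R(C_\I)$. The derivative of $G$ along the path at $s=0$ is therefore
\[
\kappa\,G(t,X_1,X_2)-\sum_\I\abs{J_\I}\,G(t,X_1C_\I,X_2C_\I)
\leqslant-m\Bigl(\kappa-\sum_\I\abs{J_\I}\Bigr)<0\,,
\]
contrary to minimality. Thus $G\geqslant0$.

For small $z_1,z_2\in\mathbb C$, the function $G(1,z_1A,z_2B)$ is then a non-negative Hermitian form in $(z_1,z_2)$. Its determinant is non-negative, which is \eqref{eq:Bound}. For $A,B\in\A_+^\even$, apply \eqref{eq:Bound} to the pair $\vartheta(B),\vartheta(A)$, and use the fact that even elements on opposite sides commute.
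\end{proof}

\end{document}
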